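\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathrm M}
\newcommand{\cv}[1]{\mathsf{#1}}
\newcommand{\ed}[2]{\mathsf{#1}\mbox{--}\mathsf{#2}}

\begin{document}

\title{Moduli of nodal curves on $K3$ surfaces via Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto, Flamini, Galati and Knutsen found ranges in which the universal Severi variety of nodal curves on polarized $K3$ surfaces has a component whose moduli map is dominant or generically finite. We give a short proof of their theorem in which the surfaces never degenerate. The curves are specialized to unions of rational curves on Kummer surfaces of Picard number $20$, where the rank of the moduli map is bounded below by linear algebra on the dual graph. All multiples of the polarization are treated at once.
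\end{abstract}

\maketitle

\section{Introduction}

Fix integers $p\geqslant 3$ and $m\geqslant 1$. Let $\K_p$ be the $19$--dimensional moduli stack of $K3$ surfaces $S$ with a primitive, globally generated polarization $L$ such that $L^2=2p-2$. Curves in $|mL|$ have arithmetic genus $p(m)=m^2(p-1)+1$. For $0\leqslant\delta\leqslant p(m)$, the irreducible curves in $|mL|$ with $\delta$ nodes and no other singularity form, as $(S,L)$ varies, the \emph{universal Severi variety} $\V_{m,\delta}$. Its dimension is $19+g$, where $g=p(m)-\delta$, and normalization defines the \emph{moduli map}
\[
\psi:\V_{m,\delta}\longrightarrow \M_g .
\]
Comparing dimensions, one expects $\psi$ to be dominant for $g\leqslant 11$ and generically finite for $g\geqslant 11$. We prove the following.

\begin{thm}\label{thm:main}
Let $p\geqslant 3$, $m\geqslant 1$ and $0\leqslant g\leqslant p(m)$.\medskip

\noindent $(A)$ Some irreducible component of $\V_{m,\delta}$ dominates $\M_g$ if
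\[
g\leqslant \min\{p,7\}+\min\{m-1,4\}.
\]

\noindent $(B)$ On some irreducible component of $\V_{m,\delta}$ the moduli map is generically finite onto its image if one of the following holds:
\begin{itemize}
\item $p\geqslant 15$ and $g\geqslant 15$;
\item $m\geqslant 5$, $p\geqslant 7$ and $g\geqslant 11$.
\end{itemize}
\end{thm}

This is the theorem of Ciliberto, Flamini, Galati and Knutsen \cite[Thm.~1.1]{CFGK}. The inequality in $(A)$ is equivalent to their list of five cases. Part $(B)$ contains their three cases, and in addition allows $g=15$ when $2\leqslant m\leqslant 4$.

The proof rests on a simple observation. Deform a map from a nodal curve to a $K3$ surface, together with the surface. If a set of nodes persists, then the pieces into which these nodes cut the curve keep algebraic classes, and this is the only constraint. So the dimension of each boundary stratum is read off from the rank of a set of divisor classes, and a long enough flag of strata forces the image of $\psi$ to be large. We apply this to two configurations of rational curves on Kummer surfaces, one for each part of the theorem. Large values of $p$ are reached by varying the complex multiplication of the surface. To pass from $L$ to $mL$ we take an \'etale cover of a curve of genus one.

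Section \ref{sec:prel} contains the deformation theory and the resulting bound for the image of $\psi$. The Kummer surfaces are described in \S\ref{sec:kummer}. In \S\ref{sec:limits} we construct the covers and show that they deform to nodal curves. Parts $(A)$ and $(B)$ are proved in \S\ref{sec:dom} and \S\ref{sec:fin} respectively.

The subject goes back to the work of Mori and Mukai on smooth curves in $|L|$, see \cite{MM,Mu}. Dominance for nodal curves in $|L|$ with $p\leqslant 11$ was studied in \cite{FKPS}. The proof in \cite{CFGK} degenerates $S$ to a union of two scrolls. It needs a partial compactification of $\K_p$, an analysis of fibres of excess dimension at the boundary and, for $m>1$, tacnodal limit curves. A second proof for $m=1$, by logarithmic differentials on the same degeneration, is in \cite{CFGK2}. We use none of these results or tools. Apart from standard facts on deformations and on $K3$ surfaces, we quote only Chen's existence theorem for nodal rational curves \cite{Ch}, on which \cite{CFGK} also relies, and we need it only for $g\leqslant 1$.

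The closest earlier approach is Kemeny's \cite{Ke}. He proves generic finiteness, in a range that is partly better than $(B)$ for $m\leqslant 4$, by attaching rational curves to Mukai's curves on $K3$ surfaces of high Picard number and deforming the resulting stable maps. The deformation theory of unramified maps used below is the one in \cite{BHT,Ke}, and Nishinou \cite{Ni} has used such maps to deform non--reduced curves. The device of counting boundary strata appears in \cite[Prop.~8.1 and Lemma 9.1]{CFGK}. Trivalent unions of rational curves have been studied on degenerate $K3$ surfaces in \cite{CLM}, and on smooth ones in \cite{De}. The construction of rational curves on a Kummer surface from graphs of isogenies is classical.

\subsection*{Terminology and conventions}
The ground field is $\CC$, and $\sim$ denotes linear equivalence. An \emph{immersion} is a map that is an embedding locally on the source. Deformation spaces are analytic germs, which we represent by small neighbourhoods of the origin. We identify the components and nodes of a nodal curve with the vertices and edges of its dual graph. A \emph{chord} of a cycle is an edge outside the cycle that joins two of its vertices. By $\M_0$ we mean a point, and by $\M_1\subset\overline\M_1$ the $j$--line and its compactification. For basic facts on $K3$ surfaces see \cite{Hu}.

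\section{Preliminaries}\label{sec:prel}

Let $S$ be a projective $K3$ surface. Its Kuranishi space $\Delta$ is smooth with tangent space $H^1(T_S)\simeq H^{1,1}(S)$, of dimension $20$. A line bundle of class $\beta\neq 0$ deforms precisely over a smooth hypersurface $\Delta_\beta$ with tangent space $\beta^\perp$. If $\beta_1,\dots,\beta_c$ span a space of dimension $r$, then $\bigcap\Delta_{\beta_j}$ is smooth of codimension $r$.

Let $f:C\to S$ be an immersion of a connected nodal curve of arithmetic genus $g$, and set $\beta=[f_*C]$. Let $U=U(f)$ be the Kuranishi space of $f$, where both $C$ and $S$ are allowed to vary. For a set $I$ of nodes of $C$, let $U_I\subseteq U$ be the subspace where these nodes persist.

\begin{lemma}\label{lem:def}
One has $U\simeq\Delta_\beta\times(\CC^g,0)$ over $\Delta$. If $C_1,\dots,C_c$ are the connected components of the normalization of $C$ at $I$, and the classes $[f_*C_j]$ span a space of dimension $r$, then $U_I$ is smooth and
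\begin{equation}\label{eq:dim}
\dim U_I=20-r+\sum_j p_a(C_j).
\end{equation}
\end{lemma}

\begin{proof}
The normal sheaf $N_f$ is isomorphic to $\omega_C$ by adjunction. Relative to $\Delta$, deformations of $f$ have tangent space $H^0(N_f)=\CC^g$ and obstructions in $H^1(N_f)=\CC$. So $U$ is defined in $\Delta\times(\CC^g,0)$ by one equation. The Cartier divisor $f_*C$ deforms along with $f$, so $U$ is contained in the smooth hypersurface $\Delta_\beta\times(\CC^g,0)$. Hence the two are equal.

At a node of $C$ the two branches are transversal in $S$, so they meet at a unique nearby point after any small deformation. Therefore $U_I$ is the fibre product over $\Delta$ of the Kuranishi spaces of the maps $C_j\to S$. The second assertion now follows from the first.
\end{proof}

In particular, a node is smoothed by the general member of $U$, and persists on a smooth divisor, unless it separates $C$ into two curves with proportional classes.

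Suppose that $\beta=mL$, with $L$ primitive and $L^2=2p-2$. We do not require $L$ to be nef. We call $f$ a \emph{limit of nodal curves} if the general member of $U$ is the normalization of an irreducible nodal curve. At a very general point of $U$ the Picard group of the surface is $\ZZ L$, so there $L$ is ample and globally generated. Thus a limit of nodal curves gives a map from a non--empty open subset of $U$ to a component $\V(f)$ of $\V_{m,\delta}$. For $g\geqslant 1$, stable models define a holomorphic map $U\to\overline\M_g$. By the identity principle, its image lies in the closure of $\psi(\V(f))$.

\begin{lemma}\label{lem:up}
If $\delta\geqslant 1$ and $\V$ is a component of $\V_{m,\delta}$, then $\V_{m,\delta-1}$ has a component $\V'$ with $\dim\psi(\V')>\dim\psi(\V)$.
\end{lemma}

\begin{proof}
Let $f$ be the normalization of a general member of $\V$ at all its nodes but one, say $e$. By Lemma \ref{lem:def}, $f$ is a limit of nodal curves. The image of $U_{\{e\}}$ has dimension at least $\dim\psi(\V)$ and lies in the boundary of $\overline\M_{g+1}$. So we may take $\V'=\V(f)$.
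\end{proof}

Assume now that all components of $C$ are smooth and rational, and orient the edges of the dual graph. Let $W(C)$ be the vector space of pairs $(\xi,\lambda)$, where $\xi\in H^{1,1}(S)$ and $\lambda$ assigns a number $\lambda_e$ to each edge, such that
\begin{equation}\label{eq:flow}
\sum_{e\text{ leaves }R}\lambda_e-\sum_{e\text{ enters }R}\lambda_e=\xi\cdot f_*R
\qquad\text{for each component $R$ of $C$}.
\end{equation}
We regard the $\lambda_e$ as linear forms on $W(C)$. On a connected graph, a system like \eqref{eq:flow} can be solved for $\lambda$ exactly when its right hand sides add up to zero, and the solution is unique up to $1$--cycles. Applying this to $C_1,\dots,C_c$, we see that the subspace $\{\lambda_e=0,\ e\in I\}$ has the dimension \eqref{eq:dim}. Hence $\dim W(C)=19+g$, and
\begin{equation}\label{eq:span}
\text{a node $e$ persists on all of $U_I$}\iff \lambda_e\in\langle\lambda_{e'}:e'\in I\rangle .
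\end{equation}

Let $g\geqslant 2$. \emph{Prune} the dual graph by repeatedly deleting vertices of valence one. The vertices of valence at least three divide the pruned graph into paths, which we call \emph{chains}. Chains correspond to the nodes of the stable model of $C$. Such a node persists in a deformation of $C$ if and only if at least one node in its chain does.

\begin{lemma}\label{lem:flag}
In this situation, let $f$ be a limit of nodal curves. Suppose that there are chains $K_1,\dots,K_N$ and edges $e_i\in K_i$ such that
\begin{equation}\label{eq:flag}
\lambda_e\notin\langle\lambda_{e_1},\dots,\lambda_{e_{i-1}}\rangle\qquad\text{for all $i$ and all $e\in K_i$}.
\end{equation}
Then $\dim\psi(\V(f))\geqslant N$.
\end{lemma}

\begin{proof}
Let $\Sigma_i\subseteq\overline\M_g$ be the Zariski closure of the image of $U_{\{e_1,\dots,e_i\}}$, for $0\leqslant i\leqslant N$. It is irreducible by Lemma \ref{lem:def}. By \eqref{eq:span}, the general member of $U_{\{e_1,\dots,e_{i-1}\}}$ smooths all of $K_i$, whereas no member of $U_{\{e_1,\dots,e_i\}}$ does. So the curves in $\Sigma_i$ have more nodes than the general curve in $\Sigma_{i-1}$, and $\Sigma_0\supsetneq\Sigma_1\supsetneq\dots\supsetneq\Sigma_N\neq\emptyset$.
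\end{proof}

\section{Rational curves on Kummer surfaces}\label{sec:kummer}

Let $n,n'\geqslant 0$ be integers with $|n-n'|\leqslant 1$, and let $\tau$ satisfy
\[
\tau^2-(2n-2n'+1)\,\tau+2n+1=0 .
\]
Then $\tau$ is not real, $|\tau|^2=2n+1$ and $|\tau-1|^2=2n'+1$. Set $F=\CC/\ZZ[\tau]$, and let $S_{n,n'}$ be the Kummer surface of $F\times F$. The group $F[2]$ is isomorphic, as a $\ZZ[\tau]$--module, to $\ZZ[\tau]/(2)=\FF_4$. We write $0,1,2,3$ for the elements $0,1,\tau,\tau+1$ of this field, and $\cv{xy}$ for the exceptional curve over $(x,y)\in\FF_4^2$.

For $c\in F[2]$, the elliptic curves
\[
x=c,\qquad y=c,\qquad y=x+c,\qquad y=\tau x+c
\]
in $F\times F$ give smooth rational curves $\cv V_c,\cv H_c,\cv D_c,\cv T_c$ on $S_{n,n'}$, which we call \emph{lines}. Each line meets the four exceptional curves indexed by the corresponding line of $\FF_4^2$. For the last two families these are
\[
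\begin{array}{ll@{\qquad\qquad}ll}
\cv{D_0}:&\cv{00,11,22,33}&\cv{T_0}:&\cv{00,12,23,31}\\
\cv{D_1}:&\cv{01,10,23,32}&\cv{T_1}:&\cv{01,13,22,30}\\
\cv{D_2}:&\cv{02,13,20,31}&\cv{T_2}:&\cv{02,10,21,33}\\
\cv{D_3}:&\cv{03,12,21,30}&\cv{T_3}:&\cv{03,11,20,32}.
\end{array}
\]
On $F\times F$, curves of the same family are disjoint, and curves of different families are transversal and share exactly one $2$--torsion point. They have no other common point, except for the pairs $(\cv T,\cv H)$ and $(\cv T,\cv D)$, whose intersection numbers are $2n+1$ and $2n'+1$. So on $S_{n,n'}$ each $\cv T$--line meets each $\cv H$--line at $n$ points and each $\cv D$--line at $n'$ points, and all other pairs of lines are disjoint. The union of the $16$ lines and the $16$ exceptional curves is therefore nodal. The \emph{incidence graph} of a subcurve is its dual graph without the edges that join two lines. It is bipartite and does not depend on $n,n'$.

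Consider a linear relation among the classes of these $32$ curves, and let $v_c,h_c,d_c,t_c$ be the coefficients of the lines. Pulling back to the blow--up of $F\times F$ and pushing down gives a relation on $F\times F$. There the four families have independent classes, because $1$ and $\tau$ are independent in $\operatorname{End}(F)$. Hence
\begin{equation}\label{eq:R1}
\sum v_c=\sum h_c=\sum d_c=\sum t_c=0 .
\end{equation}
Intersecting the relation with an exceptional curve gives
\begin{equation}\label{eq:R2}
v_x+h_y+d_{x+y}+t_{\tau x+y}=2\cdot(\text{coefficient of }\cv{xy}).
\end{equation}

We will use two subcurves. The first one, $Y$, has the $20$ components
\[
\cv{V_0,V_1,V_2,V_3,H_0,H_1,D_1,D_2,D_3,T_0},\qquad \cv{00,01,03,11,13,20,21,23,30,32}.
\]
The second one, $Y'$, consists of the $22$ curves \emph{other than}
\[
\cv{V_2,H_3,D_0,T_1,T_2},\qquad \cv{13,21,22,23,33}.
\]

\begin{lemma}\label{lem:rank}
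{\rm (a)} The classes of the components of $Y$ are linearly independent. They remain so if $\cv{V_0}$ is replaced by $\cv{V_0}+\cv{02}$.

\noindent {\rm (b)} The classes of the components of $Y'$ other than $\cv{D_1}$ span $H^{1,1}(S_{n,n'})$.
\end{lemma}

\begin{proof}
(a) Take a relation among the components of $Y+\cv{02}$. Then $t_0=0$ by \eqref{eq:R1}. At the absent curves $\cv{22,33,31,10,12}$, equation \eqref{eq:R2} gives in turn
\[
v_2=0,\quad v_3=0,\quad h_1+d_2=0,\quad v_1+h_0+d_1=0,\quad v_1+d_3=0 .
\]
By \eqref{eq:R1}, the last three equations add up to $2v_1=0$. So $v_1=v_0=d_3=0$. In the two cases of the statement the coefficient of $\cv{02}$ is $0$ or $v_0$, so it vanishes, and \eqref{eq:R2} at $\cv{02}$ gives $d_2=0$. Then all lines have coefficient zero, and by \eqref{eq:R2} the relation is trivial.

(b) Take a relation among the $20$ components of $Y'-\cv{D_1}-\cv{D_2}$. Then $d_3=0$ by \eqref{eq:R1}. At $\cv{13,21,22,23,33}$, equation \eqref{eq:R2} gives $v_1=h_1=h_2=t_0=v_3=0$. By \eqref{eq:R1} also $v_0=h_0=t_3=0$, so the relation is trivial.
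\end{proof}

\section{Limits of nodal curves}\label{sec:limits}

Let $X$ be a connected nodal curve with smooth rational components on a projective $K3$ surface $S$. Assume that $p_a(X)=p$ and that the class $L$ of $X$ is primitive. In the dual graph of $X$, suppose we are given:
\begin{itemize}
\item an oriented cycle $Z$ of even length;
\item a chord of $Z$, called the \emph{main chord}, whose ends are at odd distance along $Z$;
\item a connected subgraph $G$ that contains all vertices and has $Z$ as its only cycle.
\end{itemize}
Normalizing $X$ at the nodes outside $G$ gives an immersion $\nu_0:E_0\to S$ of a curve of arithmetic genus one with dual graph $G$. Let $\widetilde E_0\to E_0$ be the connected \'etale cover of degree $m$, and let $\widetilde G$ be its dual graph. Fix an edge $e_0$ of $Z$. Then $\widetilde G$ is a cyclic arrangement of $m$ \emph{sheets}, each formed by a lift of the tree $G-e_0$ and the lift of $e_0$ that leaves it.

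An edge outside $G$ corresponds to two points of $E_0$. A \emph{link} over this edge is a pair of points of $\widetilde E_0$, one above each of them. Choose $g-1\geqslant 1$ disjoint links, at least one of them over the main chord, and glue the two points of each link. This produces a connected curve $C$ of arithmetic genus $g$ and an immersion
\[
f:C\longrightarrow S,\qquad f_*C=mX .
\]
The dual graph of $C$ is $\widetilde G$ with one more edge for each link.

An element of $W(E_0)$ pulls back to an element of $W(C)$ that vanishes on the links. For each link $\ell$, choose a cycle made of $\ell$ and a path in $\widetilde G$. Adding these cycles with coefficients $s_\ell$ and comparing dimensions, we get $W(C)=W(E_0)\oplus\CC^{g-1}$. In these terms
\begin{equation}\label{eq:coord}
\lambda_\ell=s_\ell\quad\text{for a link $\ell$},\qquad\qquad \lambda_e=z_{\bar e}+\sigma_e\quad\text{for an edge $e$ of $\widetilde G$}.
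\end{equation}
Here $\bar e$ is the image of $e$ in $G$, $z_{\bar e}$ is the corresponding form on $W(E_0)$, and $\sigma_e=\sum\pm s_\ell$, the sum being over the links whose cycles pass through $e$.

\begin{prop}\label{prop:nodal}
The map $f$ is a limit of nodal curves.
\end{prop}

\begin{proof}
Links are non--separating nodes, so the general member of $U(f)$ smooths them. It is an open condition that the image cycle be reduced and nodal. Moreover, the locus where some links persist is the Kuranishi space of the map in which they are left unglued. Hence we may assume that there is a single link, lying over the main chord.\medskip

\noindent{\bf Step 1: The curve of genus one.}
Since $L$ is primitive, it is not a sum of two proportional effective classes. So by Lemma \ref{lem:def} each node of $E_0$ persists only on a smooth divisor of $U(\nu_0)$. As $X$ is nodal, a general member $\nu:E\to S'$ of $U(\nu_0)$ is the normalization of a nodal curve of geometric genus one. The points of $E$ over the nodes of $\nu(E)$ extend to sections over $U(\nu_0)$ through smooth points of $E_0$. Let $a,b$ be the two sections given by the main chord. We claim that
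\begin{equation}\label{eq:half}
2x\not\sim a+b\qquad\text{for every $x\in E$ lying over a node of $\nu(E)$}.
\end{equation}

Over a general disc through the origin of $U(\nu_0)$, the total space of the family of curves is smooth. Colour the vertices of $Z$ alternately black and white, and give every other vertex of $G$ the colour of the nearest vertex of $Z$. Let $B$ be the sum of the black components. Every component of $E_0$ has intersection number $0$ or $\pm2$ with $B$. If $2x\sim a+b$ on all smooth fibres, then $2x-a-b$ is equivalent to a divisor supported on $E_0$, so its degree on $B$ is even. But exactly one of $a,b$ meets $B$. This proves \eqref{eq:half}.\medskip

\noindent{\bf Step 2: Separating the branches of the cover.}
The cover $\widetilde E_0\to E_0$ deforms to an \'etale cover $\rho:\widetilde E\to E$, and the link deforms to points $\tilde a,\tilde b$ over $a,b$. Gluing them gives a member $f_0:C_0\to S'$ of $U(f)$. Choose a section of $N_{f_0}\simeq\omega_{C_0}$ that does not vanish at the node. By Lemma \ref{lem:def}, it is tangent to a deformation $f_\varepsilon:C_\varepsilon\to S'$, and $C_\varepsilon$ is smooth for small $\varepsilon\neq0$. After trivializing $N_\nu\simeq\omega_E$, the section becomes a rational function $\eta$ on $\widetilde E$ with polar divisor $\tilde a+\tilde b$.

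Suppose that, for a sequence $\varepsilon\to0$, two distinct points of $C_\varepsilon$ have the same image. We may assume that they converge to points $x,y\in C_0$. These are distinct because $f_0$ is an immersion. We use suitable local coordinates $u,w$ on $S'$ at $f_0(x)=f_0(y)$.

Neither $x$ nor $y$ is the node of $C_0$. Indeed, a neighbourhood of the node deforms to $uw=\varepsilon\cdot(\text{unit})$. Any other branch through the same point of $S'$ deforms, up to exchanging $u$ and $w$, to a graph $w=\varepsilon\,\varphi(u,\varepsilon)$. These two curves do not meet near the origin.

If $\rho(x)\neq\rho(y)$, the two branches are transversal already for $\varepsilon=0$.

If $\rho(x)=\rho(y)$, let $w=0$ be the branch of $\nu(E)$ given by this point, with $u$ restricting to a flat coordinate on $E$. The two branches of $f_\varepsilon$ are
\[
w=\varepsilon\,\eta(x+u)+O(\varepsilon^2)\qquad\text{and}\qquad w=\varepsilon\,\eta(y+u)+O(\varepsilon^2).
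\]
They meet at points tending to the origin, so $\eta(x)=\eta(y)$. Since $\eta$ has degree two, this means that
\begin{equation}\label{eq:conj}
x+y\sim\tilde a+\tilde b .
\end{equation}
The involution defined by $\eta$ exchanges the distinct points $x,y$ and has derivative $-1$, so $\eta'(y)=-\eta'(x)\neq0$. Thus the two branches are again transversal. Furthermore \eqref{eq:conj} gives $2\rho(x)\sim a+b$, so by \eqref{eq:half} the point $f_0(x)$ is not a node of $\nu(E)$.

Finally, suppose that three points of $C_\varepsilon$ have the same image and converge to $x,y,y'$. The fibres of $\nu$ have at most two points, so we may assume that $\rho(x)=\rho(y)$. Then $f_0(x)$ is not a node, so also $\rho(y')=\rho(x)$. Now \eqref{eq:conj} holds for both $y$ and $y'$, which contradicts $y\neq y'$. Hence, for small $\varepsilon\neq 0$, the map $f_\varepsilon$ is the normalization of a nodal curve.
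\end{proof}

\section{Dominance of the moduli map}\label{sec:dom}

In this section we prove Theorem \ref{thm:main}(A). Chen's theorem \cite{Ch} states that, for $p\geqslant3$, $m\geqslant1$ and general $(S,L)\in\K_p$, the system $|mL|$ contains an irreducible nodal rational curve. This is the case $g=0$, and the case $g=1$ follows by Lemma \ref{lem:up}. From now on $g\geqslant 2$.

Set $q=\min\{p,7\}$. We define a subcurve $Y_q\subseteq Y$ by describing its incidence graph. It contains a cycle $Z$, which begins with the path
\[
a=\cv{V_2},\ \cv{20},\ \underline{\cv{D_2}},\ \underline{\cv{13}},\ \underline{\cv{V_1}},\ \underline{\cv{11}},\ \cv{H_1},\ \cv{21}=b
\]
and returns from $b$ to $a$ as in the table below. The edges outside $Z$ are the main chord $ab$, the chord $\ed{20}{H_0}$, and those in the last column.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
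$q$ & vertices from $b$ to $a$ & further edges\\ \hline
$3$ & $\cv{\underline{D_3},\underline{30},H_0,\underline{00},\underline{T_0},23}$ & none\\
$4$ & $\cv{D_3,\underline{03},\underline{V_0},00,H_0,30,\underline{V_3},\underline{32},D_1,23}$ & $\ed{D_3}{30}$\\
$5$ & $\cv{D_3,\underline{03},\underline{V_0},00,H_0,30,\underline{V_3},\underline{32},D_1,23}$ & $\ed{D_3}{30}$, $\ed{T_0}{00}$, $\ed{T_0}{23}$\\
$6$ & $\cv{D_3,\underline{03},V_0,\underline{00},H_0,30,\underline{V_3},\underline{32},D_1,23}$ & $\ed{D_3}{30}$, $\ed{01}{V_0}$, $\ed{01}{H_1}$, $\ed{01}{D_1}$\\
$7$ & $\cv{D_3,\underline{03},V_0,01,D_1,\underline{32},\underline{V_3},30,H_0,00,\underline{T_0},23}$ & $\ed{D_3}{30}$, $\ed{H_1}{01}$, $\ed{V_0}{00}$, $\ed{D_1}{23}$
\end{tabular}
\end{center}
Thus $Y_7=Y$, and the only vertices outside $Z$ are $\cv{T_0}$ for $q=5$ and $\cv{01}$ for $q=6$. In each case the graph has first Betti number $q$, all valences are at most three, and the eight underlined vertices have valence two. We call an edge of $Z$ \emph{spare} if it leaves an underlined vertex.

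For $p\leqslant 6$ let $X=Y_p\subset S_{0,0}$. For $p\geqslant7$, note that on $S_{n,n'}$ one has
\[
p_a(Y)=7+2n+3n',\qquad p_a(Y+\cv{02})=8+2n+3n' ,
\]
since $\cv{02}$ meets $Y$ only on $\cv{V_0}$ and $\cv{D_2}$. The number $2n+3n'$ takes all the values $5j$, $5j+2$, $5j+3$ with $j\geqslant 0$. So we can choose $n,n'$ and $X\in\{Y,\,Y+\cv{02}\}$ with $p_a(X)=p$. In all cases $X$ has intersection number $1$ with the curve $\cv{21}$, so its class is primitive.

Form $G$ by joining the vertex of $X$ outside $Z$, if there is one, to $Z$ by one edge. For $\cv{02}$ use the edge to $\cv{V_0}$. The number of edges of $G$ within $Y_q$ equals the number of components of $Y_q$. These edges cut $E_0$ into that many pieces, whose classes are independent by Lemma \ref{lem:rank}(a). By \eqref{eq:dim},
\begin{equation}\label{eq:indep}
\text{the forms $z_{\bar e}$, for $\bar e$ an edge of $G$ within $Y_q$, are linearly independent.}
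\end{equation}

\begin{prop}\label{prop:dom}
If $2\leqslant g\leqslant q+\min\{m-1,4\}$, the links can be chosen so that $\V(f)$ dominates $\M_g$.
\end{prop}

\begin{proof}
{\bf Step 1: The links.} Let $a_0,b_0,\dots,a_{m-1},b_{m-1}$ be the lifts of $a,b$ in cyclic order. Take for $e_0$ the edge entering $a$, so that the \emph{first sheet} runs from $a_0$ to the next lift of $a$. Set $k=\max\{0,g-q\}$, so that $k\leqslant\min\{m-1,4\}$. Over the main chord take the $k+1$ links
\[
a_0b_1,\quad a_1b_2,\quad\dots,\quad a_{k-1}b_k,\quad a_kb_0 .
\]
The incidence graph of $Y_q$ has $q-2$ other edges outside $G$. Lift $g-k-2$ of them to links in the first sheet; if $k\geqslant1$, this means all of them. We now have $g-1$ links, and $f$ is a limit of nodal curves by Proposition \ref{prop:nodal}.

Pruning removes all lifts of $\cv{02}$, and leaves a graph with valences at most three. So there are $3g-3$ chains. By Lemma \ref{lem:flag}, it suffices to order them and to select an edge in each so that \eqref{eq:flag} holds.\medskip

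\noindent{\bf Step 2: The chains.} The vertices $a_0,b_0,\dots,a_k,b_k$ divide the cycle of $\widetilde G$ into arcs $A_0,B_0,\dots,A_k,B_k$, where $A_i$ starts at $a_i$ and $B_i$ starts at $b_i$. Only $B_k$ can include full turns around $Z$. We arrange the chains in three groups.
\begin{enumerate}
\item If $k\geqslant1$, begin with $B_k$, followed by $A_1,\dots,A_k,B_1,\dots,B_{k-1}$. Select edges lying over $2k$ distinct spare edges, on the path from $a$ to $b$ for the $A_i$ and on the path from $b$ to $a$ for the $B_i$. This is possible because $k\leqslant4$. If $k=0$, begin instead with the chain that enters $a_0$ along the cycle, and select its first edge, which is in the first sheet.
\item Next come the other chains containing edges of $\widetilde G$. All those edges are in the first sheet. If the chain runs along the cycle, select its first edge. Otherwise select its unique edge in $\widetilde G$.
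\item The remaining chains are single links, and come last.
\end{enumerate}
An edge selected in (2) leaves a vertex of valence three or is off the cycle, so it does not lie over a spare edge. Hence the edges selected in (1) and (2) have distinct images in $G$.

By \eqref{eq:coord} and \eqref{eq:indep}, condition \eqref{eq:flag} can therefore fail only for an edge $e\in K_i$ of $\widetilde G$ such that
\[
\bar e=\bar e_j\quad\text{and}\quad\sigma_e=\sigma_{e_j}\qquad\text{for some $j<i$}.
\]
The edges $e$ and $e_j$ cannot both be in the first sheet, and $e$ is not in $K_1$. So $k\geqslant1$, their common image is a spare edge, and they lie either in two different arcs $A_\bullet$ or in two different arcs $B_\bullet$.\medskip

\noindent{\bf Step 3: The forms $\sigma_e$.} Read indices modulo $k+1$. Close up the link $a_ib_{i+1}$ by the path $A_iB_iA_{i+1}$, and call its coefficient $s_i$. Close up the other links within the first sheet. Then
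\[
\sigma_e=s_{i-1}+s_i\quad\text{on }A_i,\qquad\qquad\sigma_e=s_i\quad\text{on }B_i,
\]
except that the other links may contribute further terms on $A_0$ and $B_0$. This distinguishes the arcs $B_i$ from one another, and also the arcs $A_i$ if $k\geqslant2$. If $k=1$, use the link over $\ed{20}{H_0}$: its cycle contains every edge of $A_0$ lying over a spare edge, and no edge of $A_1$. So $\sigma_e\neq\sigma_{e_j}$ in all cases, and \eqref{eq:flag} holds.
\end{proof}

This completes the proof of Theorem \ref{thm:main}(A).

\section{Generic finiteness of the moduli map}\label{sec:fin}

Since $\dim\V_{m,\delta}=19+g$, Lemma \ref{lem:up} shows that generic finiteness on some component passes from genus $g$ to genus $g+1\leqslant p(m)$. If $m\geqslant5$, $p\geqslant7$ and $g=11$, part $(A)$ gives a dominant map between spaces of dimension $30$, which is then generically finite. So Theorem \ref{thm:main}(B) reduces to the following.

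\begin{prop}\label{prop:fin}
If $p\geqslant15$, $m\geqslant 1$ and $g=15$, then $\psi$ is generically finite on some component of $\V_{m,\delta}$.
\end{prop}

\begin{proof}
In the incidence graph of $Y'$ the vertices $\cv{V_0,H_0,T_3,12,31,32}$ have valence four, and the other sixteen have valence three. So it has $36$ edges and first Betti number $15$. Let $\Theta_0,\dots,\Theta_5$ be the curves
\[
\emptyset,\quad\cv{23},\quad\cv{23+V_2},\quad\cv{23+V_2+22},\quad\cv{23+V_2+21},\quad\cv{23+V_2+21+22}.
\]
The curves $\cv{23},\cv{V_2},\cv{22},\cv{21}$ meet $Y'$ at $2,1,1,2$ points respectively. Also, $Y'$ contains two $\cv T$--lines, three $\cv H$--lines and three $\cv D$--lines. Hence
\[
p_a(Y'+\Theta_r)=15+r+6(n+n'),
\]
and we can choose $r,n,n'$ so that $X=Y'+\Theta_r$ has arithmetic genus $p$. It has intersection number $1$ with the curve $\cv{00}$, so its class is primitive.

Let $Z$ be the cycle $\cv{V_0,01,D_1,10,H_0,00,T_0,12,H_2,02}$, with main chord $\ed{V_0}{00}$. Extend $Z$, without creating new cycles, to a connected spanning subgraph of the incidence graph of $Y'$. If $r>0$, attach the tree $\Theta_r$ by the edge $\ed{D_1}{23}$. This defines $G$. Lift the other $14$ edges of the incidence graph of $Y'$ to links in a single sheet. By Proposition \ref{prop:nodal}, the resulting map $f:C\to S_{n,n'}$ is a limit of nodal curves of geometric genus $15$.

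The pruned dual graph of $C$ is the incidence graph of $Y'$ with $e_0$ replaced by a path $K_1$ through the other sheets. So $K_1$ is a chain, and every other chain is a single edge. The edges of $K_1$ lie on a cycle, so their forms are non--zero. Select a lift $e_1\in K_1$ of $e_0$.

We claim that $\lambda_{e_1}$ and the forms of the other chains span $W(C)^*$. Suppose that they all vanish at $(\xi,\lambda)$. By \eqref{eq:coord}, $(\xi,\lambda)$ is pulled back from an element of $W(E_0)$ that vanishes on all edges of $G$ within $Y'$. By \eqref{eq:flow}, $\xi$ is orthogonal to all components of $Y'$ other than $\cv{D_1}$, so $\xi=0$ by Lemma \ref{lem:rank}(b). Then $\lambda$ is a $1$--cycle on $\widetilde G$ that vanishes on $e_1$, so $\lambda=0$. This proves the claim.

We can thus complete $\lambda_{e_1}$ to a basis of $W(C)^*$ using chains that consist of one edge. Condition \eqref{eq:flag} then holds with $N=19+g$, and Lemma \ref{lem:flag} gives $\dim\psi(\V(f))\geqslant19+g=\dim\V(f)$.
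\end{proof}

Theorem \ref{thm:main} is now proved.

\end{document}
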